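# Pseudorandom Codes for Deletions and Insertions: Worst-Case Positions and Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper constructs binary public-key pseudorandom codes of constant rate that correct a constant fraction of edits at worst-case positions. The positions are chosen without seeing the codeword or the keys, and inserted bits are uniformly random. Any fixed deletion fraction below one is allowed. Security rests on learning parity with noise (LPN) with slightly more than linearly many samples. The channels covered include those recently used to rule out black-box constructions from substitution-robust pseudorandom codes. The main step shows that every edit pattern is nearly uniform at some scale. At that scale, the decoder can enumerate the alignments of a secret parity check in polynomial time, although there are superpolynomially many possible checks. Finally, we determine the capacity of pseudorandom codes on memoryless deletion, flip, and insertion channels: it equals the information rate of the uniform input.

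## I. Introduction

A *pseudorandom code* (PRC) is a keyed error-correcting code whose codewords look uniformly random to every efficient observer who lacks the decoding key. Christ and Gunn [1] introduced these codes to watermark the output of generative models. Since text is edited by removing and adding words, one would like a PRC over a small alphabet that corrects a constant fraction of deletions and insertions.

In [1], binary PRCs for substitutions are built from LPN. Independent random deletions are handled by replacing each bit with a long block that has this bit as its majority. Wang and Yasunaga extended the method to memoryless insertions of uniform bits (see [5, Sec. 1.2]). The resulting binary code has vanishing rate, and its decoder relies on the edits being spread evenly.

Worst-case edits were first treated in [2], over an alphabet of polynomial size. In [3], a binary code is obtained in the secret-key setting, under the new permuted codes conjecture. In [4], binary public-key codes of length $L$ and rate close to $1/2$ are built from LPN for $L^{1-\Omega(1)}$ edits. That paper asks for assumptions that yield public-key PRCs of constant rate, over a small alphabet, for a constant fraction of edits.

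The most recent work [5] identifies an obstacle. For $o(L)$ edits, it builds secret-key PRCs from one-way functions. For a constant fraction of edits over a fixed alphabet, it rules out fully black-box constructions, even from ideal PRCs for substitutions and for random edits. The channel behind this separation uses the multiscale patterns of [7], [8]. It either deletes symbols or inserts uniform ones, and it is *oblivious* in the sense of [6]: it never looks at the codeword.

In this paper, we obtain codes for all such channels by working directly with LPN. The channel model and the assumption are defined in Section II.

**Theorem 1.** *Fix $\delta,\varphi\in[0,1]$ and $\gamma\ge 0$. Consider the oblivious channels that make at most $\delta L$ deletions, $\varphi L$ flips, and $\gamma L$ insertions of uniform bits.*

1. *If $\delta+2\varphi<1$, then under Assumption 1 there is a binary public-key PRC of positive constant rate that is robust against all these channels. If $p=\delta+\varphi+\gamma$ is positive and small, the rate can be taken to be $1-O(\sqrt p\log(1/p))$.*
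2. *If $\delta+2\varphi>1$, then no binary PRC is robust against all these channels.*

For memoryless channels, we find the best possible rate. Let $\mathcal I$ be the mutual information rate between an i.i.d. uniform input and the channel output.

**Theorem 2.** *Fix a memoryless channel as in Definition 2. Under Assumption 1, for every $\zeta>0$ there is a binary public-key PRC of rate at least $\mathcal I-\zeta$ that is robust against it. Without any assumption, every binary PRC that is robust against it, even a secret-key one, has rate at most $\mathcal I+o(1)$.*

On the deletion channel with small deletion probability, $\mathcal I$ is strictly less than the Shannon capacity [16]. Thus, pseudorandomness has a price in rate.

These results have three limitations. First, Theorem 1 answers the question of [4] only for oblivious channels with uniform insertions. We do not resolve it for channels that see the codeword or choose the inserted values. Second, Assumption 1 concerns a different range of LPN parameters from the assumptions in [1], and we do not know that it follows from them. Third, the polynomials involved are large, and exhaustive search breaks the scheme in time $\lambda^{O(\log\log\lambda)}$, where $\lambda$ is the security parameter.

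The paper is organized as follows. Section II gives the definitions. Section III shows that an edit pattern has a short description at some scale. Section IV uses this to detect a hidden parity check after editing. Section V gives tests that recognize short random blocks. Section VI assembles the code and proves Theorem 1. The Appendix contains an auxiliary inequality and the proof of Theorem 2.

## II. Background

### A. Notation

Channel symbols are $\pm1$. We write $[m]=\{1,\dots,m\}$, take logarithms to base 2, and set $\operatorname{sgn}(0)=0$. All intervals are intervals of integers. A quantity is *negligible* if it is $\lambda^{-\omega(1)}$. Two distributions are *indistinguishable* if every circuit family of size $\operatorname{poly}(\lambda)$ has negligible advantage in telling them apart. We take $\lambda$ large throughout, and we ignore the negligible error of sampling with fair coins.

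We use two standard tail bounds [18]. If changing any one of the $\nu$ independent arguments of $F$ changes its value by at most $d$, then
$$\Pr(|F-\mathbb EF|\ge u)\le 2\exp\big(-2u^2/(\nu d^2)\big).\tag{1}$$
For a uniform sign vector $x$ and a real vector $z$,
$$\Pr(\langle z,x\rangle\ge u)\le\exp\big(-u^2/(2\|z\|^2)\big).\tag{2}$$

### B. Scripts and channels

**Definition 1 (Script).** A *script* is a sequence $\pi=(\pi_1,\dots,\pi_L)$ of finite words over $\{+,-,\star\}$, each containing at most one sign. On input $x$, the output $\pi(x)$ is the concatenation of these words after the following replacement. In $\pi_j$, the letter $+$ becomes $x_j$, the letter $-$ becomes $-x_j$, and each $\star$ becomes a fresh uniform bit.

A word without a sign is a deletion, a letter $-$ is a flip, and a letter $\star$ is an insertion. The *agreement* of a set of output positions is its number of letters $+$ minus its number of letters $-$. The *segment* of an input interval $I$ consists of the output positions coming from $\pi_j$, $j\in I$. We write $k(I)$ for its agreement and $\ell(I)$ for its length. For $0<\alpha\le1$, the script is *$\alpha$-dense on $I$* if
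$$k(I)\ge\alpha|I|\quad\text{and}\quad\ell(I)\le|I|/\alpha .$$
It is *$\alpha$-dense* if this holds for $I=[L]$.

**Definition 2 (Channels).** An *oblivious channel* applies a script drawn from an arbitrary distribution. This distribution may depend on the message, but not on the keys or the encoder's coins. The channel is *memoryless* if the words $\pi_j$ are i.i.d. with a fixed, finitely supported law under which a word is more likely to contain $+$ than $-$.

The binary deletion channel with deletion probability below one is memoryless in this sense.

### C. Pseudorandom codes

**Definition 3 (PRC [1]).** A *public-key PRC* consists of polynomial-time randomized algorithms for key generation, encoding with the public key, and decoding with the secret key. Its block length satisfies $\lambda\le L\le\operatorname{poly}(\lambda)$, and its rate is the message length divided by $L$. We require the following.

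- *Pseudorandomness:* given the public key, an encoding oracle is indistinguishable from an oracle returning fresh uniform words.
- *Soundness:* every word fixed before key generation is rejected, except with negligible probability.
- *Robustness:* for every message and every channel in the given class, decoding fails with negligible probability.

In a secret-key PRC, the distinguisher is not given the encoding key.

### D. The LPN assumption

**Assumption 1.** There are constants $\eta\in(0,1/2)$ and $a>0$ with the following property. Let $G$ be a uniform $\lceil g^{1+a}\rceil\times g$ matrix over $\mathbb F_2$, let $u\in\mathbb F_2^g$ be uniform, and let $e$ have i.i.d. Bernoulli$(\eta)$ entries. For every constant $A$ and all large $g$, no circuit of size $2^{Ag/\log g}$ distinguishes $(G,Gu+e)$ from a uniform pair with advantage $2^{-Ag/\log g}$.

The best known attack with polynomially many samples takes time $2^{O(g/\log\log g)}$ [10]. The faster algorithm of [9] needs $2^{\Omega(g/\log g)}$ samples. Since samples can be discarded, we may take $a\le1/4$. The assumption also gives one-way functions, and hence pseudorandom generators of any polynomial stretch [17].

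## III. Alignment of a Dense Script

A script may compress some parts of the input and stretch others, at all scales. We show that it nevertheless acts almost uniformly on some run of $N$ consecutive blocks. The argument is a density increment, related to coarse differentiation [11] and to the regularity lemma for words [12].

### A. Dense pieces

**Lemma 3.** *Let $\pi$ be $\alpha$-dense on $I$, and cut $I$ into intervals of equal length. Then $\pi$ is $(\alpha^2/4)$-dense on at least a fraction $\alpha/4$ of them.*

*Proof.* Every piece $J$ has $k(J)\le|J|$. Hence, at least a fraction $\alpha/2$ of the pieces have $k(J)\ge\alpha|J|/2$. By Markov's inequality, at most a fraction $\alpha/4$ have $\ell(J)>4|J|/\alpha^2$. ∎

### B. Templates

An interval of length $N^{R+1}$ can be cut repeatedly into $N$ equal parts. We call the resulting intervals, including the original one, *aligned*. The $N$ parts $J_1,\dots,J_N$ of an aligned interval $J$ are its *blocks*.

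**Definition 4 (Template).** A *template* $W$ consists of a scale $B\in\{N,N^2,\dots,N^R\}$ and intervals $W_1,\dots,W_N$, called *windows*. At least $N/2$ windows are nonempty, and the nonempty windows are disjoint and in increasing order.

**Lemma 4.** *For every $\alpha\in(0,1]$ there are constants $c>0$ and $C\ge2$ such that the following holds for all integers $N\ge R\ge C$. There is a family $\mathcal W$ of templates with*
$$|\mathcal W|\le N^{CR}\,2^{CN\log R/\sqrt R},\tag{3}$$
*which can be listed in time polynomial in this bound, and whose windows satisfy $|W_i|\le CB$ and $W_i\subseteq[1,CN^{R+1}]$.*

*If a script is $\alpha$-dense on an interval of length $N^{R+1}$, then there are a template $W\in\mathcal W$ and an aligned subinterval $J$ of length $NB$ with the following property. Let $s$ be the number of output symbols preceding the segment of $J$. For every nonempty $W_i$, the interval $s+W_i$ lies in the segment of $J_i$ and has agreement at least $cB$.*

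*Proof.* Implied constants depend only on $\alpha$. We divide the proof into three parts.

*Part I: a convex potential.* On the set $\mathcal D=\{(k,\ell):|k|\le\min(1,\ell)\}$, define
$$V(k,\ell)=\max(k,0)^3/\ell,\qquad V(0,0)=0 .$$
Then $0\le V\le k^2\le1$, and $V$ is continuous. For $k,\ell>0$, its Hessian has positive diagonal and determinant $3k^4/\ell^4$. For $k\le0<\ell$, the Hessian vanishes. Thus $V$ is convex.

If $u\in\mathcal D$ and $V(u)\ge\alpha^4$, then $u\in[\alpha^2,1]\times[\alpha^2,\alpha^{-4}]$. There is therefore a constant $c_0>0$ such that, for all such $u$ and all $v\in\mathcal D$,
$$V(v)-V(u)-\nabla V(u)\cdot(v-u)\ge c_0\min\big(\|v-u\|^2,\|v-u\|\big).\tag{4}$$
For $\|v-u\|\le\alpha^2/2$, this follows from a uniform lower bound on the Hessian. For other $v$, it follows by convexity along the line from $u$ to $v$.

*Part II: choosing the scale.* For an interval $J$, put $v(J)=(k(J),\ell(J))/|J|$. Let $V_j$ be the maximum of $V(v(J))$ over aligned intervals of length $N^j$. Convexity and density give
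$$1\ge V_1\ge\dots\ge V_{R+1}\ge\alpha^4 .$$
Choose $j\in[R]$ with $V_j-V_{j+1}\le1/R$. Set $B=N^j$, and let $J$ attain $V_{j+1}$.

The point $u=v(J)$ is the average of the points $v(J_i)$. Averaging (4) over the blocks therefore cancels the linear term, and leaves a left side of at most $1/R$. By the Cauchy–Schwarz inequality,
$$\sum_{i=1}^N\|v(J_i)-u\|=O(N/\sqrt R).\tag{5}$$

*Part III: describing the alignment.* Put $\ell_i=\ell(J_i)$, $m=\lfloor\ell(J)/N\rfloor$, and $w=\lfloor\alpha^2B/16\rfloor$. Since $B\ge R\ge C$, for large $C$ we have $w\ge\alpha^2B/32$ and $16w\le m\le\alpha^{-4}B$. By (5),
$$\sum_i|\ell_i-m|=O(NB/\sqrt R).$$

Call $i$ *good* if $|\ell_i-m|\le w$ and $k(J_i)\ge\alpha^2B/2$. Let $D=\lceil C_1N/\sqrt R\rceil$, where $C_1$ is a large enough constant. Then at most $D$ indices are bad, and $\sum_i|\ell_i-m|\le Dw$. Taking $C$ large ensures $D\le N/2$.

Write the drift $d_i=\sum_{j<i}(\ell_j-m)$ as $d_i^+-d_i^-$, by summing the positive and negative parts of its terms separately. Set
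$$o_i=\lfloor d_i^+/w\rfloor-\lfloor d_i^-/w\rfloor .$$
Then $o_1=0$ and $|d_i-o_iw|<w$. Since both $d_i^+$ and $d_i^-$ are nondecreasing, $\sum_i|o_{i+1}-o_i|\le D$.

For bad $i$, let $W_i$ be empty. For good $i$, let
$$W_i=(i-1)m+o_iw+[w+1,\,m-2w].$$
The segment of $J_i$ is $s+(i-1)m+d_i+[1,\ell_i]$. For good $i$, it contains $s+W_i$ and at most $4w$ other positions. Hence, $s+W_i$ has agreement at least $\alpha^2B/2-4w\ge\alpha^2B/4$.

This template is determined by $B$, $m$, the sequence $(o_i)$, and the set of bad indices. There are at most
$$R\cdot\alpha^{-4}N^R\binom{2N+D}{D}\binom{N+D}{D}$$
choices for these data. Let $\mathcal W$ consist of all resulting templates that lie in $[1,\alpha^{-4}N^{R+1}]$. Each binomial coefficient is at most $(3eN/D)^D$, which gives (3). ∎

## IV. Detecting a Hidden Parity Check

Fix $\alpha\in(0,1]$, and set
$$t=2\lceil\log\lambda\rceil,\quad N=\lceil t^{1+a}\rceil,\quad g=\lfloor\tfrac a2\,t\log t\rfloor,\quad R=\lceil t/\log N\rceil,\quad n=N^{R+1}.$$
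Apply Lemma 4 with $\alpha^2/4$ in place of $\alpha$, obtaining $c$, $C$, and $\mathcal W$. Since $a\le1/4$, we have $N\log R/\sqrt R=o(t)$. Therefore,
$$n=2^{\Theta(t)},\qquad|\mathcal W|=2^{O(t)},\qquad\binom Nt\ge t^{at}\ge2^{2g}.\tag{6}$$
The construction rests on the contrast in (6). There are polynomially many templates, but superpolynomially many parity checks of weight $t$.

### A. Carriers

The planted parity check and the majority expansion in the next definition come from [1]. We apply them to a code of polylogarithmic length, placed at a random scale.

**Definition 5 (Carrier).** An *elementary key* is a pair $(G,S)$. Here $S$ is a uniform $t$-subset of $[N]$, and $G\in\mathbb F_2^{N\times g}$ is uniform subject to the rows indexed by $S$ summing to zero. A *carrier for $G$* is a word of length $n$ sampled as follows.

1. Draw $u$ uniformly from $\mathbb F_2^g$ and $e$ with i.i.d. Bernoulli$(\eta)$ entries. Set $z_i=(-1)^{(Gu+e)_i}$.
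2. Draw a uniform word, and draw $J$ uniformly from the aligned subintervals of $[n]$ of length at least $N^2$.
3. Negate the word on each block $J_i$ whose sum has sign $-z_i$.

There are fewer than $n$ choices of $J$. Write $h_i(x)=\operatorname{sgn}(\sum_{j\in J_i}x_j)$ and $\beta=1-2\eta$. Densities are taken with respect to the uniform distribution.

**Lemma 5.** *Given $G$, polynomially many carriers are indistinguishable from independent uniform words. Given only $S$ and $J$, a single carrier is within total variation distance $2^{-g}$ of the law with density*
$$1+\beta^t\prod_{i\in S}h_i(x).\tag{7}$$

*Proof.* Given $J$ and $z$, the carrier has density $\prod_i(1+z_ih_i(x))$. In particular, it is uniform when $z$ is uniform.

The marginal density of $G$ is the average, over all $t$-subsets, of $2^g$ times the indicator that the corresponding rows sum to zero. For a uniform matrix, these indicators are pairwise independent. By (6), the density has variance at most $2^{-g}$. Thus $G$ is within distance $2^{-g/2}$ of uniform, which is negligible.

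We have $N\le g^{1+a}$ and $g/\log g=\Theta(\log\lambda)$. Assumption 1 now gives the first claim for one carrier. Since carriers can be sampled from $G$, a hybrid argument extends it to polynomially many.

Given $S$ and $u\ne0$, the vector $Gu$ is uniform on the hyperplane defined by $S$. Hence, $z$ has density $1+\beta^t\prod_{i\in S}z_i$, and averaging over $z$ gives (7). The event $u=0$ has probability $2^{-g}$. ∎

### B. The score

By (6), we can choose a power of two $Q=2^{O(t)}$ such that
$$Q\ge\max\{\lambda,\;Cn,\;n/\alpha,\;|\mathcal W|,\;C^t\},\qquad\frac{\alpha}{4n}\Big(\frac{\beta c}{8}\Big)^t\ge\frac3Q.\tag{8}$$

Extend a received word $y$ by zeros. A *probe* is a pair $(s,W)$ with $0\le s<|y|$ and $W\in\mathcal W$. If $W$ has scale $B$, the value of the probe is
$$\tau_{s,W}(y)=\prod_{i\in S}\Big(B^{-1/2}\sum_{j\in s+W_i}y_j\Big).$$
Let $\bar\tau_{s,W}$ be this value clipped to $[-Q^6,Q^6]$. The *score* is
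$$T_S(y)=\sum_{s,W}\bar\tau_{s,W}(y),$$
and it can be computed in polynomial time.

If the input is uniform, then the output of any fixed script is uniform. Since the windows are disjoint, in that case
$$\mathbb E\tau=\mathbb E\bar\tau=0,\qquad\mathbb E\tau^2\le C^t\le Q.\tag{9}$$

For the rest of this section, fix an $\alpha$-dense script $\pi$ of length $L=Mn$. Cut the input into $M$ *frames* of length $n$. There are at most $MQ^2$ probes, and each reads at most $Q$ output symbols. Call a probe and a frame *incident* if the probe reads a copy, possibly flipped, of a bit of that frame. There are at most $MQ^3$ incident pairs.

### C. One carrier

For a fixed elementary key, let $\Delta_f$ be the expected score when frame $f$ is a carrier and all other frames are uniform. Put $\Delta=M^{-1}\sum_f\Delta_f$. Call the key *good for $\pi$* if $\Delta\ge1/Q$.

**Lemma 6.** *A random elementary key is good for $\pi$ with probability at least $Q^{-10}$.*

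*Proof.* By (9), only incident pairs contribute to $\sum_f\Delta_f$. Fix such a pair, and condition on $S$ and on the interval $J$ chosen by the carrier.

Replace the carrier's law by (7), and then remove the clipping. The density (7) is at most 2. By Lemma 5 and (9), the expected value of the probe changes by at most
$$2Q^62^{-g}+2Q/Q^6.\tag{10}$$
What remains is $\beta^t\,\mathbb E[\tau\prod_{i\in S}h_i]$, computed for a uniform input.

Expand $\tau$ into monomials. Each monomial selects one output position from each window indexed by $S$. Since every $h_i$ is odd, a monomial contributes only if each of the $t$ blocks indexed by $S$ supplies at least one selected bit. There are only $t$ selected bits, so each such block supplies exactly one. Scripts preserve order, so the bit selected in $s+W_i$ must come from $J_i$. It follows that
$$\beta^t\,\mathbb E\Big[\tau\prod_{i\in S}h_i\Big]=\beta^t\prod_{i\in S}\rho_i,\qquad\rho_i=\frac{\mu\,k_i}{\sqrt B}.\tag{11}$$
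Here $k_i$ is the agreement of the intersection of $s+W_i$ with the segment of $J_i$. The number $\mu$ is the correlation of one bit of a block with the sign of the block's sum. If the blocks have length $B'$, then the second and fourth moments of that sum give
$$\frac1{2\sqrt{B'}}\le\mu=\frac{\mathbb E|x_1+\dots+x_{B'}|}{B'}\le\frac1{\sqrt{B'}}.$$

The numbers $\rho_1,\dots,\rho_N$ do not depend on $S$. Also, $|k_i|\le\min(CB,B')$, so $|\rho_i|\le\sqrt C$. By Lemma 11 in Appendix A, the average of (11) over $S$ is at least
$$-(25Ct/N)^{t/2}=-2^{-\omega(t)}.\tag{12}$$
Thus, misaligned probes can make only a negligible negative contribution.

By Lemma 3, the script is $(\alpha^2/4)$-dense on at least $\alpha M/4$ frames. For each of them, Lemma 4 provides an interval $J$ and a probe $(s,W)$. The carrier chooses this $J$ with probability at least $1/n$. In that case $\rho_i\ge c/2$ for at least $N/2$ indices, and $\rho_i=0$ for the others. Since $N\ge4t$, the average of (11) over $S$ is then at least $(\beta c/8)^t$.

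Summing over incident pairs and using (8), (10), and (12), we obtain
$$\mathbb E\Delta\ge\frac3Q-Q^3\big(2Q^62^{-g}+2Q^{-5}+2^{-\omega(t)}\big)\ge\frac2Q.$$
Since $\Delta\le Q^9$ for every key, the claim follows. ∎

### D. Many carriers

The score sums over all output positions, so weak contributions from many carriers add up without the carriers being located. Set
$$\epsilon=Q^{-14},\qquad\theta=\epsilon M/(2Q).$$

**Lemma 7.** *Let $M\ge Q^{50}$, and fix an elementary key. Each of the following holds with probability at least $1-2e^{-Q/64}$.*

1. *If the input is uniform, then $T_S<\theta$.*
2. *If the key is good for $\pi$, and each frame is independently a carrier with probability $\epsilon$ and uniform otherwise, then $T_S\ge\theta$.*

*Proof.* In the first case, $\mathbb ET_S=0$ by (9).

In the second case, expand the mean of each probe according to which of its at most $Q$ incident frames are carriers. The term with no carrier vanishes. Each term with one carrier has weight within $Q\epsilon^2$ of $\epsilon$. The remaining terms have total weight at most $(Q\epsilon)^2$. Hence,
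$$\mathbb ET_S\ge\epsilon M\Delta-MQ^2\cdot2Q^6(Q\epsilon)^2\ge3\theta/2.$$

In both cases, the score is a function of at most $2MQ$ independent variables, namely the frames and the inserted bits. Changing one of them changes at most $Q$ output symbols. Each symbol is read by at most $Q^2$ probes, so the score changes by at most $2Q^9$. By (1), a deviation of $\theta/2$ has probability at most
$$2\exp\big(-\epsilon^2M/(64Q^{21})\big)\le2e^{-Q/64}.\qquad∎$$

## V. Recognizing Short Blocks

Carriers will convey a short seed, from which the decoder generates random codebooks. It must then recognize the transmitted entries of these codebooks.

**Definition 6 (Test).** A *test* is a rule that declares whether a pair $(x,y)$ *passes*. Here $x\in\{\pm1\}^b$, and $b$ ranges over the large multiples of a fixed integer. The rule must be decidable in time $2^{O(b)}\operatorname{poly}(|y|)$.

The test has *exponent* $r$ if, for every $y$, at most a fraction $2^{-rb}$ of all $x$ pass with $y$.

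It has *yield* $\sigma$ on a class of channels if the following holds whenever $b=\Theta(\log\lambda)$, $b$ divides $L$, and $L/b\ge\lambda$. Cut a uniform input into *chunks* of length $b$. Except with negligible probability, at least a fraction $\sigma$ of the chunks pass with their own output segments.

### A. Few edits

**Lemma 8.** *For small $p>0$, scripts with at most $pL$ edits admit a test with yield $1-\sqrt p$ and exponent $1-O(\sqrt p\log(1/p))$.*

*Proof.* Let $(x,y)$ pass if their edit distance is at most $\sqrt p\,b$. The yield follows from Markov's inequality. For a fixed $y$, specifying the positions and types of the edits shows that at most $2^{O(\sqrt p\log(1/p))b}$ words $x$ pass. ∎

### B. Dense scripts

**Lemma 9.** *For every $\alpha\in(0,1]$, the $\alpha$-dense scripts admit a test with yield $\alpha/8$ and positive exponent.*

*Proof.* Put $\alpha_1=\alpha^2/4$ and $\alpha_2=\alpha_1^2/4$. In this proof, $c$, $C$, and $\mathcal W$ come from Lemma 4 with density $\alpha_2$ and constants $N_1\ge R_1$ chosen below. Cut a chunk into *cells* of length $n_1=N_1^{R_1+1}$, and set $K=\lceil\alpha_1b/(4n_1)\rceil$.

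Reject $(x,y)$ if $|y|>b/\alpha_1$. Otherwise, consider all *guesses* of the following form. A guess selects $K$ distinct cells. For each, it specifies a template, an aligned subinterval of the matching length, and an offset in $[0,|y|]$. The offsets must be nondecreasing.

Using the first $\lceil N_1/2\rceil$ nonempty windows of each template, a guess gives $\nu=K\lceil N_1/2\rceil$ pairs consisting of an input block and a shifted window. For the $j$th pair, let $X_j$ be the sum of $x$ over the block and $Y_j$ the sum of $y$ over the window, both divided by the square root of the scale. Let $(x,y)$ pass if some guess satisfies
$$\sum_jX_jY_j\ge c\nu/2\quad\text{and}\quad\sum_jY_j^2\le2C\nu.\tag{13}$$

By Lemma 3, the script is $\alpha_1$-dense on at least a fraction $\alpha/4$ of the chunks. Each such chunk has at least $K$ cells on which it is $\alpha_2$-dense. Lemma 4 then supplies a guess in which every window lies in the segment of its own block. For this guess, the pairs $(X_j,Y_j)$ are independent and bounded, with $\mathbb EX_jY_j\ge c$ and $\mathbb EY_j^2\le C$. Thus (13) holds with probability tending to one as $b\to\infty$. Different chunks are independent, so (1) gives the claimed yield.

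Now fix $y$ and a guess satisfying the second condition in (13). The sum $\sum_jX_jY_j$ is a linear form in $x$ whose coefficient vector has squared norm $\sum_jY_j^2$. By (2), a uniform $x$ satisfies the first condition with probability at most
$$\exp\big(-c^2KN_1/(32C)\big).$$

There are at most $\binom{b/n_1}{K}$ choices of cells and $\binom{|y|+K}{K}$ choices of offsets. Together with (3), this bounds the natural logarithm of the number of guesses by
$$K\cdot O\big(R_1\log N_1+N_1\log R_1/\sqrt{R_1}\big),$$
where the implied constant depends only on $\alpha$. Choose $R_1$ and then $N_1$ so that this is at most $c^2KN_1/(64C)$. Since $K=\Theta(b)$, a union bound gives a positive exponent. All guesses can be checked in time $2^{O(b)}$. ∎

## VI. The Code

### A. Overview of the coding scheme

Hiding control information at random positions goes back to [13]. In the PRC setting, a protected seed followed by a pseudorandom payload appears in [1]. Randomly placed seed blocks and independent random inner codes are used in [4].

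Fix a test with exponent $r>0$ and yield $\sigma>0$, and a constant $0<\zeta<\min(r,\sigma/3)$. Set
$$L=nbQ^{50},\qquad q=2^{\lfloor(r-\zeta)b\rfloor}.$$
Choose an admissible chunk length $b=\Theta(t)$ so that
$$q\ge L,\qquad(L/\alpha+1)^2\,q\,2^{-rb}\le1/\lambda.\tag{14}$$
This is possible because $L\le Q^{52}$ for large $\lambda$, whatever the constant in $b=\Theta(t)$. We use a Reed–Solomon code over $\mathbb F_q$ of length $L/b$ and dimension $\lfloor(\sigma-3\zeta)L/b\rfloor$.

*Key generation.* Draw an independent elementary key for each triple
$$(i,v,j)\in[3\lambda]\times\{0,1\}\times[Q^{11}],$$
and draw a uniform $\lambda$-bit tag. The public key consists of the matrices and the tag. The secret key also contains the sets $S$.

*Encoding.*

1. Draw uniform strings $\omega',\omega''\in\{0,1\}^\lambda$. The *header* $H$ is their concatenation with the tag. The key indexed by $(i,v,j)$ is *active* if $H_i=v$.
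2. Expand the seed $\omega=\omega'\oplus\omega''$ with a pseudorandom generator. This gives a table of words $X(j,z)\in\{\pm1\}^b$, for $j\in[L/b]$ and $z\in\mathbb F_q$.
3. Encode the message as a Reed–Solomon codeword $(z_j)$. The *payload* is the concatenation of the words $X(j,z_j)$.
4. Treat the frames of the payload independently. For each active key, with probability $\epsilon$ overwrite the frame with a fresh carrier for that key. These events are taken to be disjoint.

A frame is overwritten with total probability $3\lambda Q^{11}\epsilon\le3/Q^2$.

*Decoding.* Say that $(i,v)$ is *detected* if some key $(i,v,j)$ has score at least $\theta$. Reject unless exactly one value is detected for each $i$ and the resulting header ends in the tag. Otherwise, compute the seed and the table.

For each $j$, look for symbols $z$ such that $X(j,z)$ passes with some substring of $y$. Record $z$ if there is exactly one such symbol, and record an erasure otherwise. Finally, decode the Reed–Solomon code from errors and erasures.

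All three algorithms run in polynomial time.

### B. Analysis

**Lemma 10.** *Consider a class of oblivious channels whose scripts are $\alpha$-dense except with negligible probability. Suppose it admits a test with exponent $r$ and yield $\sigma$. Under Assumption 1, the above scheme is a public-key PRC for this class, with rate $(\sigma-3\zeta)(r-\zeta)-o(1)$.*

*Proof.* The rate is immediate from the parameters. We prove the remaining properties in three steps.

**Sub-claim 1.** *The scheme is sound and pseudorandom.*

For a fixed word $y$, the detected header is independent of the tag. Thus $y$ is accepted with probability at most $2^{-\lambda}$.

By Lemma 5, we may replace the carriers with uniform words, one elementary key at a time. After this replacement, the header affects a codeword only through the generator's output. Each encoding uses a fresh seed, so we may replace the tables with uniform ones. The codewords are then independent and uniform.

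**Sub-claim 2.** *The header is recovered except with negligible probability.*

Fix the message and an $\alpha$-dense script. Consider one index $(i,v,j)$, and condition on its elementary key $(G,S)$ and on the bit $H_i$. The event $T_S\ge\theta$ is efficiently decidable without the other secret sets. Therefore, replacing the carriers of all other keys with uniform words changes its probability only negligibly.

The experiment now depends on the header only through $H_i$ and $\omega$. Any one bit of the header is independent of $\omega=\omega'\oplus\omega''$. We may thus replace the table with a uniform one, which makes the payload uniform. Both replacements have error bounds that are uniform in the fixed data, because indistinguishability holds against circuits.

We have reached the setting of Lemma 7. Except with negligible probability, every inactive key scores below $\theta$, and every active good key scores at least $\theta$. By Lemma 6, the probability that a given pair $(i,v)$ has no good key is at most
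$$(1-Q^{-10})^{Q^{11}}\le e^{-Q}.$$
A union bound proves the sub-claim.

**Sub-claim 3.** *Given the correct seed, the decoder recovers the message except with negligible probability.*

This stage uses none of the secret sets, and it uses the seed only through the table. As above, we may replace all carriers with uniform words and then replace the table with a uniform one. The following statements then hold except with negligible probability.

Without overwriting, at least a fraction $\sigma$ of the chunks would pass with their own segments. By (1), only a fraction $o(1)$ of the frames are overwritten. Since $b\le n$, these meet only a fraction $o(1)$ of the chunks.

The unused table entries are independent of $y$. Given $y$, the events that some unused entry with index $j$ passes are therefore independent over $j$. By (14), each has probability at most $1/\lambda$. By (1), they occur for at most a fraction $\zeta$ of the indices.

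Thus, at least a fraction $\sigma-2\zeta$ of the recorded symbols are correct, and at most a fraction $\zeta$ are wrong. Reed–Solomon decoding succeeds whenever the number of correct symbols minus the number of wrong symbols is at least the dimension. This proves the sub-claim and the lemma. ∎

*Proof of Theorem 1.* Suppose $\delta+2\varphi<1$. Every script within the budgets is $\alpha$-dense for
$$\alpha=\min\{1-\delta-2\varphi,\;1/(1+\gamma)\}.$$
Lemmas 9 and 10 give a positive constant rate. For small $p$, Lemmas 8 and 10 give rate $1-O(\sqrt p\log(1/p))$.

Now suppose $\delta+2\varphi>1$. Delete the first $\lfloor\delta L\rfloor$ bits. Flip a uniformly random subset of the remaining bits, conditioned on its size being at most $\varphi L$. For large $L$, the conditioning event has probability at least $1/2$. Hence, for every input, the output has density at most 2 with respect to the uniform distribution. By soundness, the decoder rejects except with negligible probability, which contradicts robustness. ∎

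## Appendix

### A. Products over random subsets

**Lemma 11.** *Let $t$ be even, with $2\le t\le N/2$, and let $\rho\in[-1,1]^N$. For a uniform $t$-subset $S$ of $[N]$,*
$$\mathbb E\prod_{i\in S}\rho_i\ge-(25t/N)^{t/2}.$$

*Proof.* The left side is affine in each coordinate, so it suffices to treat $\rho\in\{\pm1\}^N$. Let $e_j$ be the corresponding average over $j$-subsets, with $e_0=1$. Since $t$ is even, we may assume $e_1\ge0$. Multiplying the product over a random $j$-subset by an independent random coordinate gives the Krawtchouk recurrence
$$e_1e_j=(1-j/N)\,e_{j+1}+(j/N)\,e_{j-1}.$$
Put $\xi=\sqrt{t/N}$.

If $e_1\ge2\xi$, then $e_j\ge\xi e_{j-1}>0$ for all $1\le j\le t$. Indeed, the induction step is
$$(1-j/N)\,e_{j+1}\ge2\xi e_j-\xi^2e_{j-1}\ge\xi e_j .$$

If $e_1<2\xi$, then $|e_{j+1}|\le4\xi|e_j|+2\xi^2|e_{j-1}|$ for $j<t$. Induction gives $|e_j|\le(5\xi)^j$. ∎

### B. Capacity on memoryless channels

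Fix a memoryless channel whose words have length at most $d$. Let $I_m$ be the mutual information between $m$ uniform input bits and their output. The output of two consecutive input pieces is a function of their separate outputs. Thus $I_m$ is subadditive, and
$$\mathcal I=\lim_{m\to\infty}I_m/m=\inf_mI_m/m.$$

Both halves of the proof compare the channel with one that reveals the boundaries between pieces. Each boundary costs only $\log(dm+1)$ bits. This device is standard for synchronization channels [14], [15, Appendix B].

*Proof of Theorem 2.* We begin with achievability. We may assume $\mathcal I>0$, since otherwise Lemmas 9 and 10 suffice. Fix $0<\zeta<\mathcal I/2$, and choose $m$ with $\log(dm+1)\le\zeta m$. Let
$$\imath(x;y)=\log\frac{P(y\mid x)}{P(y)}$$
be the information density for $m$ uniform inputs. We set it to $-\infty$ when $P(y\mid x)=0$.

Let $b$ be a multiple of $m$, and cut $x\in\{\pm1\}^b$ into pieces $x^{(j)}$ of length $m$. Declare that $(x,y)$ passes if $y$ can be cut into $b/m$ pieces $y^{(j)}$, each of length at most $dm$, such that
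$$\sum_j\imath(x^{(j)};y^{(j)})\ge(\mathcal I-\zeta)b .$$
The finitely many values of $\imath$ may be rounded down to a sufficiently fine fixed precision.

Fix $y$ and a cutting. For uniform $x$, the mean of $2^{\sum_j\imath(x^{(j)};y^{(j)})}$ is at most one. By Markov's inequality, this cutting succeeds with probability at most $2^{-(\mathcal I-\zeta)b}$. There are at most $2^{\zeta b}$ cuttings, so the test has exponent $\mathcal I-2\zeta$.

For a chunk and its true output, the true cutting gives i.i.d. bounded terms of mean $I_m\ge m\mathcal I$. The chunk therefore passes with probability tending to one. By (1), the test has yield $1-\zeta$. Also by (1), the script is $\alpha$-dense for some fixed $\alpha>0$, except with negligible probability. Lemma 10 now gives rates arbitrarily close to $\mathcal I$.

For the converse, consider any robust PRC with messages of length $K$. Encode a uniform message, and let $\Gamma$ denote all the keys. Fix $m$, and cut the codeword $X$ into $\nu=\lfloor L/m\rfloor$ pieces of length $m$ and a remainder.

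Let $\widehat P$ be the empirical distribution of the pieces, and put $P_\Gamma=\mathbb E[\widehat P\mid\Gamma]$. For a uniform word, $\widehat P$ converges in probability to the uniform distribution $U$ on $\{\pm1\}^m$. Since $\widehat P$ is efficiently computable, pseudorandomness implies the same for $X$. By Jensen's inequality, $\mathbb E\|P_\Gamma-U\|_1\to0$.

Let $F(P)$ be the mutual information across the channel for an input of length $m$ with law $P$. This function is continuous and concave, and $F(U)=I_m$. Once the boundaries are revealed, the channel acts independently on the pieces. Writing $Y$ for its output, Fano's inequality and concavity give
$$(1-o(1))K-1\le I(X;Y\mid\Gamma)\le\nu\,\mathbb EF(P_\Gamma)+m=\nu\,(I_m+o(1))+m .$$
Hence $\limsup K/L\le I_m/m$ for every $m$, and so $\limsup K/L\le\mathcal I$. ∎
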